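# A Poincaré–Lelong formula for coherent complexes, with positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Andersson's generalized Poincaré–Lelong formula from a section of a vector bundle to complexes of coherent sheaves, and from Chern forms to all characteristic forms. No global locally free resolution is needed. The residue is an explicit closed current of order zero whose multiplicities are invariants of the derived category. For a section it is exactly Andersson's current. We also extend Andersson's positivity theorem to several sections, all Schur forms, and curvatures that are sums of a Nakano and a dual Nakano semipositive part. For this we prove that all Schur forms of decomposably positive bundles are weakly positive.

## 1. Introduction

Throughout, $X$ is a connected complex manifold of dimension $n$, not necessarily compact or Kähler, and $dd^c=\frac i\pi\partial\bar\partial$.

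### 1.1. Known results

Let $f\not\equiv0$ be a holomorphic section of a Hermitian bundle $V$, with zero set $Z$. Put $H=V/\mathcal Of$ on $X\setminus Z$. Andersson [A1, Theorem 1.1] proved that $c(H)$ is locally integrable and that
$$dd^cW=c(V)-c(H)-M. \tag{1.1}$$
Here $M$ is a closed current of order zero supported on $Z$, and $W$ has logarithmic singularities. If $V$ is dual Nakano semipositive, then $c(V)$, $c(H)$ and $M$ are positive, and $W$ can be chosen positive where $|f|\le1$ [A1, Theorem 1.2].

The strongest later results that I know are the following.

* **Morphisms.** Andersson [A2] obtained $dd^c$-formulas for Segre and Chern forms associated with a morphism of two vector bundles. The residues have integer multiplicities.
* **Global complexes.** Cibotaru, Grandjean and Lawson [CGL] proved an abstract form of (1.1). For a complex of holomorphic vector bundles, they showed that the superconnection Chern character forms converge and satisfy a $dd^c$-formula. This removes a smoothness hypothesis from [BGS]. They leave the computation of this limit to future work.
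* **Coherent sheaves.** Lärkäng and Wulcan [LW] represented the de Rham characteristic classes of a torsion sheaf by currents on its support. Their assumption of a global resolution was removed in [KLW] and [Ha]. They note that their method does not seem to give Bott–Chern classes, and they leave open whether their currents have order zero.
* **Positivity.** All Schur forms are positive under Nakano or dual Nakano positivity [BC, Li, Fi]. Finski [Fi] introduced decomposable positivity, which contains both notions. Wan [Wa] proved weak positivity of Schur forms for two subclasses, the strongly decomposably positive bundles. Du [Du] showed that Griffiths positivity is not sufficient.

### 1.2. The formula

We use Hermitian *cohesive modules*, recalled in §2. Every bounded complex of Hermitian holomorphic vector bundles is one. On a compact manifold, every bounded complex of sheaves with coherent cohomology is represented by one. A Hermitian cohesive module $E$ has a smooth characteristic form $\Phi(E)$ for every
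$$\Phi\in\mathbb Q[c_1,c_2,\dots]=\mathbb Q[\mathrm{ch}_1,\mathrm{ch}_2,\dots].$$

A *generalized cycle* [AESWY] is a locally finite linear combination of proper holomorphic direct images of products of Chern forms of Hermitian holomorphic bundles. We allow rational coefficients. Such a current $T$ is closed and of order zero. If it has bidimension $(d,d)$, its multiplicity at $x$ is
$$\operatorname{mult}_xT=\lim_{r\to0}r^{-2d}\int_{|z|<r}T\wedge\big(\tfrac12dd^c|z|^2\big)^d,$$
where $z$ is a coordinate system centred at $x$.

As in [A2], a current has *logarithmic type along $Z$* if it is locally integrable, smooth off $Z$, and of the form $\pi_*w$ as follows. The map $\pi$ is proper and holomorphic, and $w$ is smooth off $\pi^{-1}Z$. In suitable local coordinates, $w=\sum\alpha_a\log|z_a|+\beta$ with $\alpha_a,\beta$ smooth and $\alpha_a$ closed.

**Theorem A.** *Let $E$ be a Hermitian cohesive module on $X$, representing the complex of sheaves $\mathcal F$. Let $Z$ be the set where some cohomology sheaf of $\mathcal F$ is not locally free, and let $H$ be the graded Hermitian cohomology bundle on $X\setminus Z$. Let $\Phi$ be homogeneous of degree $k$, with $1\le k\le n$.*

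1. *The form $\Phi(H)$ is locally integrable and closed on $X$. There are a generalized cycle $M_\Phi$ of bidegree $(k,k)$ supported on $Z$, given by (3.3), and a current $W_\Phi$ of logarithmic type along $Z$, such that*
$$dd^cW_\Phi=\Phi(E)-\Phi(H)-M_\Phi. \tag{1.2}$$

2. *$M_\Phi$ depends on no auxiliary choices and commutes with restriction to open sets. The multiplicities of $M_\Phi$ and $\Phi(H)$ at $x$ depend only on $\Phi$ and on the isomorphism class of $\mathcal F_x$ in the derived category of $\mathcal O_{X,x}$-modules. They are integers if $\Phi\in\mathbb Z[c_1,c_2,\dots]$.*

3. *$M_\Phi=0$ if $k<\operatorname{codim}Z$, and $M_\Phi$ is an analytic $\mathbb Q$-cycle if $k=\operatorname{codim}Z$. If $H=0$ and $Z'$ is an irreducible component of $Z$ of codimension $k$, then near a generic point of $Z'$*
$$M_\Phi=a_\Phi\,\chi\,[Z'],\qquad \chi=\sum_j(-1)^j\operatorname{length}_{Z'}\mathcal H^j(\mathcal F),$$
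*where $a_\Phi$ is the coefficient of $\mathrm{ch}_k$ in $\Phi$.*

4. *For the complex $f:\mathcal O\to V$ in degrees $-1,0$, the current $M_{c_k}$ is the $(k,k)$-component of Andersson's current $M$.*

For a complex of holomorphic bundles, $\Phi(E)$ may be replaced by the form computed from $\prod c(E^j)^{(-1)^j}$. By Lemma 2.1(b), this changes $W_\Phi$ by a smooth form. Thus (1.1) is a special case of (1.2).

Since $c_k(H)=0$ when $H$ is a vector bundle of rank less than $k$, we obtain:

**Corollary.** *Let $\mathcal F$ be a coherent sheaf of generic rank $r$ on any compact complex manifold. For $k>r$, the Bott–Chern class $c_k(\mathcal F)$ is represented by a generalized cycle with integer multiplicities, supported where $\mathcal F$ is not locally free. If $r=0$, the same holds for every product of Chern classes of positive degree.*

### 1.3. Positivity

A $(k,k)$-form is called *positive* if its restriction to every complex $k$-plane is a nonnegative volume form. This is the convention of [De], often called weak positivity. We use the corresponding notion for currents.

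Following [Fi], $V$ is *decomposably semipositive* if at each point its curvature matrix in a unitary frame is
$$\Theta_{ab}=\sum_l\alpha_{al}\wedge\overline{\alpha_{bl}}+\sum_l\beta_{bl}\wedge\overline{\beta_{al}} \tag{1.3}$$
for some $(1,0)$-forms $\alpha_{al},\beta_{al}$. The case $\beta=0$ is Andersson's hypothesis, and $\alpha=0$ is Nakano semipositivity. The bundle is *decomposably positive* if it is also Griffiths positive.

Let $s_\lambda$ be the Schur polynomial in the Chern roots, so that $s_{(1^k)}=c_k$.

**Theorem B.** *If $V$ is decomposably semipositive, every Schur form $s_\lambda(V)$ is positive. If $V$ is decomposably positive and $\lambda$ has at most $\operatorname{rank}V$ parts, then $s_\lambda(V)$ is strictly positive on every complex $|\lambda|$-plane.*

**Theorem C.** *Let $V$ be decomposably semipositive. Let $f:\mathcal O^r\to V$ be generically injective, with degeneracy locus $Z$, and put $H=V/\operatorname{im}f$ on $X\setminus Z$. For every nonempty partition $\lambda$ there is a formula*
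$$dd^cW^+_\lambda=s_\lambda(V)-s_\lambda(H)-M^+_\lambda$$
*in which $s_\lambda(V)$, $s_\lambda(H)$ and $M_\lambda^+$ are positive. The current $M^+_\lambda$ is a generalized cycle supported on $Z$. It has the same multiplicities as $M_{s_\lambda}$, and equals $M_{s_\lambda}$ when $r=1$. The current $W_\lambda^+$ has logarithmic type along $Z$ and is positive where the operator norm satisfies $\|f\|\le1$.*

### 1.4. What is new

Compared with [A2] and [CGL], Theorem A needs no global holomorphic complex, covers every $\Phi$, and gives an explicit residue with invariant multiplicities for complexes of any length. Compared with the constructions of [LW], [KLW] and [Ha], it gives a $dd^c$-formula with a residue of order zero and pure bidegree. In §6 we show that the currents of [LW] can have arbitrarily large order, which answers their question negatively.

Theorem B covers the whole decomposable class. To my knowledge, Theorem C is new even for the Chern forms and one section of a Nakano semipositive bundle.

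The construction is based on MacPherson's graph construction [BFM]. Its combination with integration over $\mathbb P^1$ comes from Bismut, Gillet and Soulé (see [GS]) and is also used in [CGL]. Here we carry it out for cohesive modules, and extract holomorphic vector bundles from its special fibre. The reduction of Schur forms to top Chern forms follows an idea of [FL] and [Fi]. The new step in Theorem B expresses the top Chern form as an average of Study's quaternionic determinants. A different Gaussian formula for this form appears in [Du].

## 2. Cohesive modules

A *cohesive module* is a smooth graded complex vector bundle $E=\bigoplus E^j$ of finite rank, together with an operator $A''$ on $\Omega^{0,\bullet}(E)$. The operator has total degree one, satisfies the Leibniz rule for $\bar\partial$, and has square zero. Write
$$A''=v+\nabla+v_2+v_3+\cdots,$$
where $v:E^j\to E^{j+1}$, $\nabla$ is a $(0,1)$-connection, and $v_l\in\Omega^{0,l}(\operatorname{End}^{1-l}E)$. We use the usual sign rule for odd objects. In particular, $v^2=0$ and $v\nabla+\nabla v=0$.

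The associated complex of sheaves is $\mathcal F=(\Omega^{0,\bullet}(E),A'')$. Holomorphic complexes are the case where $v_l=0$ for all $l\ge2$. A *Hermitian* cohesive module has a Hermitian metric on each $E^j$.

We use three known facts.

**(F1)** [Bl, BSW] Locally there are holomorphic structures on the $E^j$ for which $v$ is holomorphic, and such that $A''$ is conjugate to $v+\bar\partial$ by an automorphism $1+J_1+J_2+\cdots$ with $J_l\in\Omega^{0,l}(\operatorname{End}^{-l}E)$. We call these *local holomorphic structures*. They satisfy $\bar\partial-\nabla=\pm[v,J_1]$, and the resulting holomorphic complex is quasi-isomorphic to $\mathcal F$.

**(F2)** [Bl, BSW] If $X$ is compact, every object of $D^b_{\rm coh}(X)$ is represented by a cohesive module.

**(F3)** [Qi, BSW] Let $A'$ be the metric adjoint of $A''$, and put $A=A'+A''$. Define $\mathrm{ch}(E)$ by multiplying the degree $2k$ part of $\operatorname{Str}e^{-A^2}$ by $(2\pi i)^{-k}$. This is a sum of closed $(k,k)$-forms. It commutes with holomorphic pullback and is additive for orthogonal direct sums. For a holomorphic complex with zero differential, it is the Chern–Weil form $\sum(-1)^j\mathrm{ch}(E^j)$. On compact $X$ it represents the Bott–Chern Chern character of $\mathcal F$.

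Write $G\sim G'$ if $\mathrm{ch}_k(G)-\mathrm{ch}_k(G')$ is $dd^c$ of a smooth form for every $k\ge1$. Since these forms are closed, the same then holds for $\Phi(G)-\Phi(G')$.

The next lemma is standard (compare [Qi, BSW]). We include a proof that does not use compactness.

**Lemma 2.1.** *Let $G$ be a Hermitian cohesive module on a complex manifold $D$.*

*(a) If $G'\subset G$ is a graded subbundle preserved by $A''$, then $G\sim G'\oplus G/G'$.*

*(b) If $G$ is a holomorphic complex, then $(G,v)\sim(G,0)$.*

*(c) If $v$ is exact on every fibre, then $G\sim0$.*

*Proof.* If $\omega$ is a smooth closed $(k,k)$-form on $D\times\mathbb P^1$, the Poincaré–Lelong formula gives
$$\omega|_{\tau=0}-\omega|_{\tau=\infty}=dd^c\int_{\mathbb P^1}\log|\tau|\,\omega,$$
and the fibre integral is smooth. So it suffices to interpolate over $\mathbb P^1$. Let $\sigma$ be a section of $\mathcal O(1)$ that vanishes at $\infty$ and has norm one at $0$.

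For (a), the operator $A''$ is triangular in the orthogonal splitting of $G$. Use $G'(1)\oplus G/G'$ and multiply the off-diagonal entry by $\sigma$. For (b), use the bundles $G^j\otimes\mathcal O(j)$ with differential $\sigma v$.

For (c), pull $G$ back to $D\times(\mathbb P^1\setminus0)$ and multiply the metric on $G^j$ by $u^j$, where $u=1+|\tau|^{-2}$. The part of $A^2$ of form degree zero is $u(vv^*+v^*v)$. Locally on $D$ it is bounded below by $cu$, for some $c>0$. All coefficients of $A^2$ and their derivatives grow at most polynomially in $1/|\tau|$.

The Duhamel expansion of $e^{-A^2}$ in the terms of positive form degree is finite. Hence each derivative of the Chern character form is $O(|\tau|^{-N}e^{-c/|\tau|^2})$ for some $N$. The form therefore extends smoothly by zero across $\tau=0$, and the extension is closed. ∎

## 3. The residue and the formula

### 3.1. Models

Let $r_j$ be the generic rank of $v:E^j\to E^{j+1}$. For $a\le r_j$, let $I^j_a\subset\mathcal O_X$ be the ideal of its $a\times a$ minors in a local holomorphic structure.

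These ideals are globally defined. Indeed, two choices generate the same ideal of smooth germs. Taking Taylor series and setting $\bar z=0$, they generate the same ideal of $\mathbb C[[z]]$. By faithful flatness they are equal.

A bounded complex of free modules has locally free cohomology exactly where its differentials have locally constant rank. Thus $Z$ is the union of the zero sets of the $I^j_{r_j}$, and is a nowhere dense analytic set.

A matrix over a local domain whose determinantal ideals are principal has a *Smith form*
$$\operatorname{diag}(g_1,\dots,g_r,0,\dots,0),\qquad g_1\mid g_2\mid\cdots\mid g_r.$$
To see this, choose an entry $g_1$ generating $I_1$ and clear its row and column. The remaining block $v'$ satisfies $I_{a+1}(v)=g_1I_a(v')$, so induction applies.

Over $X\times(\mathbb P^1\setminus0)$ consider the graphs
$$\Gamma^j=\{(\xi,\eta)\in E^{j-1}\oplus E^j:\ \eta+\tau^{-1}v\xi=0\}.$$
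We omit pullback symbols for bundles.

A *model* is a proper modification $(\pi,\tau):Y\to X\times\mathbb P^1$, with $Y$ smooth, such that:

* it is an isomorphism over $(X\setminus Z)\times\mathbb P^1$;
* all the ideals $I_a^j\mathcal O_Y$ are invertible;
* each $\Gamma^j$ extends to a smooth subbundle of $E^{j-1}\oplus E^j$ over $Y$;
* the zero divisor $\sum_im_iD_i$ of $\tau$ has simple normal crossing support.

By continuity, $\Gamma^j$ is holomorphic in every local holomorphic structure. Let $D_0$ be the strict transform of $X\times0$. Then $m_0=1$, and $\pi(D_i)\subset Z$ for $i\ne0$. By resolution of singularities, any two models are dominated by a third.

**Lemma 3.1.** *There is a model for which $\pi$ factors as $Y\xrightarrow{b}\widetilde X\xrightarrow{\mu}X$, where $\mu$ is a modification with $\widetilde X$ smooth, and $D_0$ and $D_\infty=\{\tau=\infty\}$ are sections of $b$.*

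*Proof.* Choose $\mu$, an isomorphism over $X\setminus Z$, that makes the $I^j_a$ invertible. The Smith entries then define global ideals $(g_a^j)=I_a^j(I_{a-1}^j)^{-1}$. After a further modification, the sum of any two of these ideals is invertible, and their product defines a divisor with simple normal crossing support. Locally the $g_a^j$ are now totally ordered by divisibility. Let $g$ be the largest, with $g=1$ if $v=0$.

Let $Y^\flat$ be the blow-up of $\widetilde X\times\mathbb P^1$ along the product of the ideals $(\tau,g_a^j)$, understood as trivial where $\tau\ne0$. In Smith bases, the graph is a direct sum of a constant subspace and the lines spanned by $(\tau,-g_a^j)$. It therefore extends over $Y^\flat$.

The open set where all $\tau/g_a^j$ are finite has coordinates $(x,t)$ with $\tau=g(x)t$. It contains $D_0=\{t=0\}\cong\widetilde X$. Take a log resolution $Y$ of $(Y^\flat,\{\tau=0\})$ that is an isomorphism where the pair already has simple normal crossings [BM, §§12–13]. It changes neither this open set nor $\{\tau\ne0\}$. ∎

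### 3.2. A cohesive module on a model

Put $Q^j=(E^{j-1}\oplus E^j)/\Gamma^j$. Write a pair $(\xi,\eta)$ as $\varepsilon\xi+\eta$, where $\varepsilon$ is a symbol of degree one. Over $\{\tau\ne\infty\}$ define
$$\mathbb A(\varepsilon\xi+\eta)=\varepsilon(\eta-\nabla\xi)+\nabla\eta+\sum_{l\ge2}\big(\tau^{l-1}v_l\eta+\tau^{l-2}v_lv\xi\big). \tag{3.1}$$
This operator satisfies the Leibniz rule and has no pole at $\tau=0$.

For $\tau\ne0,\infty$, the map $q(\varepsilon\xi+\eta)=\eta+\tau^{-1}v\xi$ is onto $E$ and has kernel $\Gamma$. Let $N$ act on $E^j$ as multiplication by $j$. From $v^2=0$ and $v\nabla=-\nabla v$ we get
$$q\,\mathbb A=\Big(\tau^{-1}v+\nabla+\sum_{l\ge2}\tau^{l-1}v_l\Big)q=\tau^{-N}A''\tau^Nq.$$
So $\mathbb A$ preserves $\Gamma$ and induces an operator of square zero on $Q$. By continuity, both statements also hold at $\tau=0$. Thus $Q$ is a cohesive module on $\{\tau\ne\infty\}$, and $\tau^Nq$ identifies it with $\pi^*E$ where $\tau\ne0,\infty$.

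Give $Q^j$ the quotient metric multiplied by $(1+|\tau|^2)^j$. Under $\tau^Nq$, this becomes the metric
$$e\longmapsto(1+|\tau|^{-2})^j\big\langle(1+|\tau|^{-2}vv^*)^{-1}e,e\big\rangle \tag{3.2}$$
on $E^j$. It is smooth at $\tau=\infty$, where it is the original metric. Gluing with $\pi^*E$, we obtain a Hermitian cohesive module $Q$ on all of $Y$, equal to $\pi^*E$ along $\tau=\infty$.

### 3.3. Holomorphic bundles on the special fibre

Fix $D=D_i$, and let $D^\circ\subset D$ be the Zariski open set where all components of $v|_D$ have maximal rank. By the Smith form, $\ker v$ and $\operatorname{im}v$ extend from $D^\circ$ to subbundles $B\subset K\subset E|_D$. They are holomorphic in every local holomorphic structure.

The operator $\nabla$ preserves $K$ and $B$. Since $[v,J_1]$ maps $K$ into $B$-valued forms, (F1) shows that $K/B$ is a global holomorphic bundle, with structure induced by $\nabla$.

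For $\tau\ne0,\infty$, elements of $\Gamma$ satisfy $v\xi+\tau\eta=0$ and $v\eta=0$. Moreover, $\Gamma$ contains all pairs $(ve,0)$ and $(-\tau e,ve)$. Passing to $D^\circ$, and then to $D$, gives
$$B^{j-1}\oplus B^j\subset\Gamma^j\subset K^{j-1}\oplus K^j.$$
Hence
$$G_i^j=(K^{j-1}\oplus K^j)/\Gamma^j$$
is a holomorphic quotient of $(K/B)^{j-1}\oplus(K/B)^j$. In particular, it is a globally defined Hermitian holomorphic vector bundle on $D_i$. Regard $G_i=\bigoplus_jG_i^j$ as a complex with zero differential, and define
$$\boxed{\,M_\Phi=\sum_{i\ne0}m_i\,(\pi|_{D_i})_*\Phi(G_i).\,} \tag{3.3}$$
This is a generalized cycle of bidegree $(k,k)$ supported on $Z$.

**Lemma 3.2.** $Q|_{D_i}\sim G_i$.

*Proof.* At $\tau=0$, the restriction of (3.1) to $\varepsilon K\oplus K$ is
$$\varepsilon\xi+\eta\longmapsto\varepsilon(\eta-\nabla\xi)+\nabla\eta.$$
So the bundles $G_i^j$ form a cohesive submodule of $Q|_{D_i}$. This submodule is a holomorphic complex, with the holomorphic structures and metrics described above.

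The quotient is $\varepsilon(E/K)\oplus E/K$. The part of its operator of form degree zero is $\varepsilon\xi+\eta\mapsto\varepsilon\eta$, which is exact. Now apply parts (a), (c) and (b) of Lemma 2.1. ∎

### 3.4. Proof of Theorem A(1)

Use the model of Lemma 3.1. On $D_0$ we have $\Gamma^j=K^{j-1}\oplus B^j$, so $G_0=K/B$ extends $H$. Since $D_0\to X$ is a modification, $(\pi|_{D_0})_*\Phi(G_0)$ is closed and locally integrable. It is the trivial extension of $\Phi(H)$.

The Poincaré–Lelong formula on $Y$ gives
$$dd^c\pi_*\big(-\log|\tau|\,\Phi(Q)\big)=\Phi(E)-\sum_im_i\pi_*\big(\Phi(Q)\wedge[D_i]\big). \tag{3.4}$$
By Lemma 3.2, $\Phi(Q)|_{D_i}-\Phi(G_i)=dd^c\gamma_i$ with $\gamma_i$ smooth. Extend the $\gamma_i$ to smooth forms on $Y$ with locally finite supports. Choose a metric on $\mathcal O(D_i)$, let $s_i$ be the canonical section, and put
$$w_i=\log|s_i|\,dd^c\gamma_i+c_1(\mathcal O(D_i))\wedge\gamma_i.$$
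Then $dd^cw_i=dd^c\gamma_i\wedge[D_i]$. Therefore (1.2) holds with
$$W_\Phi=\pi_*w,\qquad w=-\log|\tau|\,\Phi(Q)+\sum_im_iw_i.$$

The form $w$ has logarithmic singularities, with closed coefficients, along the $D_i$ and $D_\infty$. We remove those along $D_0$ and $D_\infty$ without changing $\pi_*w$.

The singular term along $D_0$ is $\log|s_0|\,\alpha$, with $\alpha$ smooth. Since $D_0$ is a section, $b$ is a submersion near $D_0$. Let $\psi$ be a cutoff supported in this neighbourhood and equal to one near $D_0$. Then $\beta=b_*(\psi\log|s_0|\,\alpha)$ is smooth on $\widetilde X$. Replace $\psi\log|s_0|\,\alpha$ by $b^*\beta\wedge\tau^*\omega_{FS}$, where $\int_{\mathbb P^1}\omega_{FS}=1$. This smooth form has the same direct image. Treat $D_\infty$ in the same way.

Now $w$ is smooth off $\pi^{-1}Z$, where $\pi$ is a proper submersion. Thus $W_\Phi$ is smooth off $Z$. It is locally integrable because $w$ is locally integrable and $\pi^{-1}Z$ has measure zero. ∎

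## 4. Properties of the residue

### 4.1. Proof of Theorem A(2)

**Independence of the model.** Let $\nu:Y'\to Y$ be a map of models, and let $D'$ be a component of $\{\tau=0\}$ in $Y'$. The graph bundle on $Y'$ is $\nu^*\Gamma$.

If $\nu(D')$ is a divisor $D_i$, then $\nu$ is an isomorphism near a generic point of $D'$. So $D'$ and $D_i$ contribute equally to (3.3).

Otherwise $\dim\nu(D')<n$. Generically on $D'$, the bundle $(\ker v\oplus\ker v)/\Gamma$ is pulled back from a smooth open part of $\nu(D')$. So is every test form from $X$. The resulting form of top degree on $D'$ vanishes, and $D'$ contributes zero.

Thus $M_\Phi$ is independent of the model. Locality follows because models restrict to models.

**Multiplicities.** We use the following fact (compare [AESWY]).

**Lemma 4.1.** *Let $\rho:D\to X$ be proper and holomorphic, with $D$ a connected $n$-manifold. Let $\gamma$ be a smooth closed $(k,k)$-form on $D$. Then $\operatorname{mult}_x\rho_*\gamma$ exists and depends only on the de Rham class of $\gamma$ near $\rho^{-1}(x)$. It is an integer if this class is integral.*

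*Proof.* Put $d=n-k$. If $\rho(D)=\{x\}$, the multiplicity is $\int_D\gamma$ for $d=0$, and zero for $d>0$. If $\rho(D)\neq\{x\}$ and $d=0$, it is zero.

In the remaining case, modify $D$ so that the maximal ideal of $x$ pulls back to the ideal of a compact divisor $R$. Then $dd^c\log|z\circ\rho|=[R]+\theta$, where $\theta$ is smooth and represents $c_1(\mathcal O(-R))$. For regular values $r$, Stokes' theorem gives
$$\begin{aligned}r^{-2d}\int_{|z|<r}\gamma\wedge\big(\tfrac12dd^c|z|^2\big)^d&=\int_{|z|=r}\gamma\wedge d^c\log|z|\wedge\theta^{d-1}\\&=\int_{|z|<r}\gamma\wedge\theta^d+\int_R\gamma\wedge\theta^{d-1}.\end{aligned}$$
The first and last expressions agree for all small $r$ by left continuity. Their limit is the intersection number $\int_R\gamma\wedge\theta^{d-1}$. ∎

Applied to $\Phi(G_i)$, the lemma proves integrality and independence of the metrics.

**Derived invariance.** Suppose $E$ and $E'$ represent isomorphic stalks at $x$. Bounded complexes of finite free modules that are isomorphic in the derived category are homotopy equivalent. By (F1), near $x$ there are therefore holomorphic chain maps $\varphi:E\to E'$ and $\varphi':E'\to E$ that are inverse up to homotopy.

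Choose a common model. By continuity, $\varphi$ maps $\Gamma,K,B$ into $\Gamma',K',B'$, and so induces holomorphic maps $G_i\to G_i'$. The map $\varphi'\varphi-1$ is null-homotopic, so it sends $K$ into $B$. Since $B\oplus B\subset\Gamma$, it induces zero on $G_i$. The same applies to $\varphi\varphi'-1$. Hence $G_i\cong G_i'$ for all $i$, including $i=0$, and Lemma 4.1 finishes the proof. ∎

### 4.2. Proof of Theorem A(3)

A closed $(k,k)$-current of order zero supported on an analytic set of codimension $p$ vanishes if $k<p$. If $k=p$, it is a linear combination of the components of codimension $p$ [De, III.2]. By part (2), the coefficients in our case are rational. This proves the first assertion.

Assume now that $H=0$. First let $Z'=\{x\}$, so $k=n$. Embed a small coordinate neighbourhood of $x$ in $\mathbb P^n$, and extend the local complex by zero. Its cohomology is coherent and supported at $x$. By GAGA and the syzygy theorem, it is represented by a bounded complex $E'$ of vector bundles on $\mathbb P^n$.

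The class of $E'$ in $K_0(\mathbb P^n)$ is $\chi$ times the class of a point, so $\mathrm{ch}(E')=\chi[\mathrm{pt}]$ in cohomology. Integrating (1.2) over $\mathbb P^n$ shows that the residue of $E'$ has mass $a_\Phi\chi$. By part (2), so does the residue of $E$.

In general, near a generic point of $Z'$ choose coordinates $\Delta^k\times\Delta^{n-k}$ with $Z=0\times\Delta^{n-k}$. We may assume that $E$ is a holomorphic complex there. We may also assume that its cohomology sheaves are free over $\mathcal O_{\Delta^{n-k}}$. Their ranks are their lengths along $Z'$. The restriction of $E$ to each slice $\Delta^k\times\{y\}$ then has Euler characteristic $\chi$.

Write $M_\Phi=a[Z]$ on this neighbourhood, and let $Y_y$ be the inverse image of the slice. By Sard's theorem, for almost every $y$ it is smooth, is transverse to all strata of $\bigcup D_i$, and meets $\pi^{-1}Z$ in a nowhere dense set. It is then a model for the restricted complex, with cohesive module $Q|_{Y_y}$. Fibre integration and Lemma 3.2 give, for almost every $y$,
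$$a=\sum_{i\ne0}m_i\int_{D_i\cap Y_y}\Phi(G_i)=\sum_{i\ne0}m_i\int_{D_i\cap Y_y}\Phi(Q).$$
By Lemma 3.2 on the slice, the last sum is the mass of the residue of the restricted complex. This is $a_\Phi\chi$ by the first case. ∎

### 4.3. Proof of Theorem A(4)

We recall the curvature of a quotient [De, V.14]. Let $\Gamma$ be a holomorphic subbundle of a Hermitian bundle, with second fundamental form $(b_{al})$ in unitary frames of $\Gamma^\perp$ and $\Gamma$. The $b_{al}$ are $(1,0)$-forms, and
$$\Theta^{\rm quot}_{ac}=\Theta_{ac}+\sum_lb_{al}\wedge\overline{b_{cl}}. \tag{4.1}$$

Consider $f:\mathcal O\to V$. On $\widetilde X$ write locally $f=f_0f'$, where $f'$ spans a line subbundle $S\subset V$. By the proof of [A1, Theorem 1.1], Andersson's current is
$$M=\mu_*\big([f_0=0]\wedge c(V/S)\big).$$

For $i\ne0$ we have $v=0$ on $D_i$. Hence $c(G_i)=c(Q^0)$, where $Q^0=(\mathcal O\oplus V)/\Gamma^0$. Near $\tau=0$, the space $Y^\flat$ is the hypersurface $f_0a+\tau a'=0$, where $[a:a'f']\in\mathbb P(\mathcal O\oplus S)$ is the line $\Gamma^0$. Apart from $D_0$, the divisor of $\tau$ on $Y^\flat$ is $\mathbb P(\mathcal O\oplus S)$ over $\operatorname{div}f_0$, counted with multiplicities. By the projection formula it suffices to prove the identity of forms
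$$\int_{\mathbb P(\mathcal O\oplus S)/\widetilde X}c\big((\mathcal O\oplus V)/\mathcal O(-1)\big)=c(V/S). \tag{4.2}$$

At a given point, choose a unitary frame $e_1,\dots,e_m$ of $V$ and a holomorphic frame $f'$ of $S$ with $f'=e_1$ and $Df'=\sum_{a\ge2}\beta_ae_a$ there. Parametrize the tautological line by $(1,sf')$, and put $t=|s|^2$ and $u=t/(1+t)$. Its orthogonal complement has the unitary frame
$$(-\bar s,e_1)/\sqrt{1+t},\quad e_2,\ \dots,\ e_m.$$
The second fundamental form has entries $ds/(1+t)$ and $s\beta_a/\sqrt{1+t}$. By (4.1), for $a,c\ge2$ the quotient has curvature
$$\Theta'_{11}=\frac{\Theta_{11}}{1+t}+\frac{ds\wedge d\bar s}{(1+t)^2},\qquad \Theta'_{ac}=\Theta_{ac}+u\,\beta_a\wedge\bar\beta_c,$$
$$\Theta'_{1c}=\frac{\Theta_{1c}}{\sqrt{1+t}}+\frac{\bar s\,ds\wedge\bar\beta_c}{(1+t)^{3/2}},\qquad \Theta'_{a1}=\frac{\Theta_{a1}}{\sqrt{1+t}}+\frac{s\,\beta_a\wedge d\bar s}{(1+t)^{3/2}}.$$

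Let $P(u)=\det(\delta_{ac}+\frac i{2\pi}\Theta'_{ac})_{a,c\ge2}$. Expand $\det(1+\frac i{2\pi}\Theta')$ along its first row and column. The part containing $ds\wedge d\bar s$ is
$$\frac i{2\pi}\frac{ds\wedge d\bar s}{(1+t)^2}\wedge\big(P(u)+uP'(u)\big).$$
Its fibre integral is $\int_0^1(uP(u))'\,du=P(1)$, which equals $c(V/S)$ by (4.1). This proves (4.2) and completes the proof of Theorem A. ∎

## 5. Positivity

### 5.1. The top Chern form

**Lemma 5.1.** *Let $\Theta$ be an $m\times m$ matrix of constant $(1,1)$-forms on $\mathbb C^m$ of the form (1.3). Then $\det(i\Theta)\ge0$. The inequality is strict if $\Theta$ is Griffiths positive.*

*Proof.* Let $\xi_l,\eta_l$ be independent standard complex Gaussian variables. Put
$$\alpha_a=\sum_l\xi_l\alpha_{al},\qquad\beta_a=\sum_l\eta_l\beta_{al},\qquad u_a=\alpha_a+\bar\beta_a,\qquad w_a=\bar\alpha_a-\beta_a.$$
Then
$$\mathbb E[u_a\otimes u_b]=\mathbb E[w_a\otimes w_b]=0,\qquad\mathbb E[u_a\wedge w_b]=\Theta_{ab}.$$
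Apply Wick's formula to $u_1\wedge w_1\wedge\dots\wedge u_m\wedge w_m$. Only the pairings of each $u_a$ with $w_{\sigma(a)}$, for a permutation $\sigma$, contribute. Reordering the $w$'s produces the sign of $\sigma$. Hence
$$\mathbb E[u_1\wedge w_1\wedge\dots\wedge u_m\wedge w_m]=\det\Theta.$$
Write $\alpha=A\,dz$ and $\beta=B\,dz$, with $m\times m$ matrices $A,B$. We obtain
$$\det(i\Theta)=\mathbb E[\det T]\prod_{a=1}^m i\,dz_a\wedge d\bar z_a,\qquad T=\begin{pmatrix}A&\bar B\\-B&\bar A\end{pmatrix}. \tag{5.1}$$

The matrix $T$ commutes with the antilinear map $J(x,y)=(-\bar y,\bar x)$, and $J^2=-1$. So its nonreal eigenvalues occur in conjugate pairs with equal multiplicities. Its generalized eigenspaces for real eigenvalues are quaternionic vector spaces, and so have even complex dimension. Therefore $\det T\ge0$, which proves the first assertion.

Suppose that $\mathbb E[\det T]=0$. Then the real vector space $\mathcal T$ of matrices obtained by varying $\xi,\eta$ consists of singular matrices. Choose $T_0\in\mathcal T$ of maximal rank. Every $T\in\mathcal T$ maps $\ker T_0$ into $\operatorname{im}T_0$, since otherwise $T_0+\epsilon T$ has larger rank for small real $\epsilon\neq0$.

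Both $\ker T_0$ and $\operatorname{im}T_0$ are $J$-invariant. We can therefore choose $(x,y)\in\ker T_0$ with $x\ne0$. We can also choose a row vector $(p,q)$ with $p\ne0$ such that both $(p,q)$ and $(\bar q,-\bar p)$ annihilate $\operatorname{im}T_0$. In the identities
$$(p,q)\,T\binom xy=0,\qquad(\bar q,-\bar p)\,T\binom xy=0,$$
the parts linear in $\xi,\bar\xi,\eta,\bar\eta$ vanish separately. Thus $pAx=0$ and $\bar pBx=0$ for all $\xi,\eta$. For $e=\bar p^{\,T}$, formula (1.3) gives
$$\langle\Theta(x,\bar x)e,e\rangle=\sum_l\Big|\sum_ap_a\alpha_{al}(x)\Big|^2+\sum_l\Big|\sum_a\bar p_a\beta_{al}(x)\Big|^2=0.$$
So $\Theta$ is not Griffiths positive. ∎

### 5.2. Proof of Theorem B

Condition (1.3) is preserved by unitary changes of frame, sums, direct sums, and compression to subspaces. Hence decomposable semipositivity is preserved by pullbacks, direct sums and tensor products. By (4.1), it is also preserved by quotients.

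Let $m=\operatorname{rank}V$ and $k=|\lambda|$. We may assume that $\lambda$ has at most $m$ parts, since otherwise $s_\lambda(V)=0$. Let $U$ be the universal quotient bundle, of rank $k$, on the Grassmannian $\mathrm{Gr}$ of $m$-planes in $\mathbb C^{m+k}$. The bundle $V\boxtimes U$ on $X\times\mathrm{Gr}$ is decomposably semipositive. By Lemma 5.1, its top Chern form is positive.

The dual Cauchy identity is an identity of invariant polynomials, so it holds for forms:
$$c_{mk}(V\boxtimes U)=\sum_{\nu\subset(k^m)}s_\nu(V)\wedge s_{\nu^\vee}(U).$$
Here $\nu^\vee$ is the transpose of the complement of $\nu$ in the $m\times k$ rectangle. The classes $s_{\nu^\vee}(U)$ form the Schubert basis. By Schubert duality, there is a Schubert variety $\Omega$ of dimension $mk-k$ with $\int_\Omega s_{\nu^\vee}(U)=\delta_{\lambda\nu}$. Thus
$$s_\lambda(V)=\int_\Omega c_{mk}(V\boxtimes U).$$
For a $k$-plane $L\subset T_xX$, the integrand is nonnegative on $L\oplus T_y\Omega$ at each regular point $y$ of $\Omega$. This proves positivity.

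Now let $V$ be decomposably positive. It suffices to show that the polynomial $\det T$ in (5.1), formed for $V\boxtimes U$ on $L\oplus T_y\Omega$, is not identically zero.

By (4.1), the curvature of $U$ is $\sum_{l=1}^mb_{cl}\wedge\overline{b_{c'l}}$, where the $b_{cl}$ form a basis of $T_y^*\mathrm{Gr}$. So $1\otimes\Theta^U$ has the form (1.3) with $\alpha_{(a,c),(a',l)}=\delta_{aa'}b_{cl}$ and $\beta=0$. Give the corresponding variables the values $\xi_{(a',l)}=\delta_{a'l}$. Then $A$ maps $T_y\Omega$ isomorphically onto a subspace $I\subset V_x\otimes U_y$ of codimension $k$, and $B$ vanishes on $T_y\Omega$.

In a unitary frame adapted to $I\oplus I^\perp$, the matrix $T$ is block triangular. Hence $\det T$ is a positive constant times $\det T'$, where $T'$ is the matrix (5.1) for the compression of $\Theta^V\otimes1$ to $I^\perp$, restricted to $L$. This compression is Griffiths positive. By Lemma 5.1, $\det T'$ is not identically zero. ∎

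### 5.3. Proof of Theorem C

Apply §3 to $\mathcal O^r\to V$ in degrees $-1,0$, with the standard metric on $\mathcal O^r$ and the model of Lemma 3.1. The holomorphic bundle $Q^0=(\mathcal O^r\oplus V)/\Gamma^0$ on $Y$ is decomposably semipositive. By Theorem B, $\omega=s_\lambda(Q^0)$ is positive.

The bundle $Q^0$ equals $V$ along $D_\infty$. Along $D_0$, over $X\setminus Z$, it is the orthogonal sum $\mathcal O^r\oplus H$. For a constant $C$, put
$$M_\lambda^+=\sum_{i\ne0}m_i\pi_*(\omega\wedge[D_i]),\qquad W^+_\lambda=\pi_*\big((C-\log|\tau|)\,\omega\big).$$
The formula follows as in (3.4), and its three terms on the right are positive. The argument of §3.4 shows that $W_\lambda^+$ has logarithmic type.

The module $Q|_{D_i}$ is a holomorphic complex $\mathcal O^r\to Q^0$. Lemmas 2.1(b) and 3.2 give $Q^0|_{D_i}\sim G_i$. By Lemma 4.1, $M^+_\lambda$ and $M_{s_\lambda}$ have the same multiplicities. If $r=1$, then $v=0$ on $D_i$ for $i\ne0$, so the two currents are equal.

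It remains to choose $C$. Let $m=\operatorname{rank}V$ and $k=|\lambda|$. Fix $x\notin Z$ with $\|f(x)\|\le1$, and a $(k-1)$-plane $L\subset T_xX$. Put $s=1/\tau$. The restriction of $\omega$ to $L\oplus\mathbb C\,\partial_s$ has a density $\rho(s)\ge0$.

By (3.2), the inverse of the metric matrix of $Q^0$ is affine in $|s|^2$. Each curvature coefficient at $(x,s)$ is therefore a polynomial in $s,\bar s$ of degree at most $4m$, divided by $\det(1+|s|^2ff^*)^2$. Consequently
$$\rho(s)=\frac{R(s,\bar s)}{\det(1+|s|^2f(x)f(x)^*)^{2k}},\qquad R\ge0,\quad\deg R\le4mk.$$

On the unit disc, the denominator lies between $1$ and $2^{2mk}$. The supremum and $L^1$ norms on the disc are equivalent on polynomials of degree at most $4mk$. So there is a constant $C=C(m,k)>0$ with
$$\int_{|s|\le1}\log\frac1{|s|}\,\rho\le C\int_{|s|\le1}\rho.$$
For this $C$, the density of $W_\lambda^+$ on $L$ is $\int_{\mathbb C}(C+\log|s|)\rho\ge0$. Since $W_\lambda^+$ has no mass on $Z$, this proves the theorem. ∎

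**Remark.** Griffiths semipositivity does not suffice, even for positivity of the residue. Let $V\to X$ be one of Du's Griffiths positive bundles whose top Chern form is negative on an open set [Du]. The section $(z,0)$ of $\mathcal O\oplus V$ on $\mathbb C\times X$ has residue $[z=0]\wedge c(V)$, which is not positive.

## 6. The currents of Lärkäng and Wulcan can have any order

The following example shows that the construction of [LW] does not give the order-zero statement in Theorem A.

**Proposition 6.1.** *For every $N\ge1$, the sheaf $\mathcal O/(z^N)$ near $0\in\mathbb C^2_{z,w}$ has a Hermitian resolution for which the current $\mathrm{ch}_2^{\rm Res}$ of [LW], formed with the Chern connections, has order $N-1$.*

*Proof.* Take $\varphi=\operatorname{diag}(1,z^N):E_1\to E_0$, with $E_0=E_1=\mathcal O^2$. Give $E_0$ the flat metric $|x_1|^2+|x_2+wx_1|^2$. Its connection matrix is $e_{21}\,dw$, where the $e_{ab}$ are the matrix units. Give $E_1$ the metric
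$$h=\begin{pmatrix}1&z\bar w\\\bar zw&1\end{pmatrix},$$
with connection $D_1=d+\theta$, $\theta=h^{-1}\partial h$, and curvature $\Theta=\bar\partial\theta$. Then
$$a:=\varphi^{-1}D\varphi=N\frac{dz}z\,e_{22}+\frac{dw}{z^N}\,e_{21}-\theta.$$

Let $\chi_\epsilon=\chi(|z|^2/\epsilon)$, where $\chi$ is smooth, zero near $0$ and one near $\infty$. Let $\Theta_\epsilon$ be the curvature of $D_1+\chi_\epsilon a$. Since $E_0$ is flat, $\mathrm{ch}_2^{\rm Res}$ is by definition a nonzero constant times $\lim_{\epsilon\to0}\operatorname{tr}\Theta_\epsilon^2$.

Forms of type $(3,0)$ vanish, $\operatorname{tr}(a\wedge a)=0$, and $\bar\partial a=-\Theta$ off $z=0$. The Chern–Simons formula therefore reduces to
$$\operatorname{tr}\Theta_\epsilon^2=\operatorname{tr}\Theta^2+\bar\partial\big((2\chi_\epsilon-\chi_\epsilon^2)\operatorname{tr}(a\wedge\Theta)\big).$$
The form in parentheses tends to the principal value of $\operatorname{tr}(a\wedge\Theta)$. Hence
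$$\lim_{\epsilon\to0}\operatorname{tr}\Theta_\epsilon^2=N\,\bar\partial\frac1z\wedge dz\wedge\Theta_{22}+\bar\partial\frac1{z^N}\wedge dw\wedge\Theta_{12}.$$
The first term has order zero. Since $\Theta_{12}=d\bar w\wedge dz$ at the origin, the second has order exactly $N-1$. ∎

## References

[A1] M. Andersson, *A generalized Poincaré–Lelong formula*, Math. Scand. 101 (2007), 195–218; arXiv:math/0412446.

[A2] M. Andersson, *Poincaré–Lelong type formulas and Segre numbers*, arXiv:2312.01905.

[AESWY] M. Andersson, D. Eriksson, H. Samuelsson Kalm, E. Wulcan, A. Yger, *Global representation of Segre numbers by Monge–Ampère products*, Math. Ann. 380 (2021); arXiv:1812.03054.

[BC] R. Bott, S. S. Chern, *Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections*, Acta Math. 114 (1965).

[BFM] P. Baum, W. Fulton, R. MacPherson, *Riemann–Roch for singular varieties*, Publ. Math. IHÉS 45 (1975).

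[BGS] J.-M. Bismut, H. Gillet, C. Soulé, *Bott–Chern currents and complex immersions*, Duke Math. J. 60 (1990).

[Bl] J. Block, *Duality and equivalence of module categories in noncommutative geometry*, CRM Proc. Lecture Notes 50 (2010).

[BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997).

[BSW] J.-M. Bismut, S. Shen, Z. Wei, *Coherent Sheaves, Superconnections, and Riemann–Roch–Grothendieck*, Progr. Math. 347, Birkhäuser, 2023.

[CGL] D. Cibotaru, V. Grandjean, H. B. Lawson, *Double transgressions and Bott–Chern duality*, arXiv:2003.14326.

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[Du] Y.-H. Du, *Griffiths positivity does not imply positivity of the top Chern form*, arXiv:2610.05931.

[Fi] S. Finski, *On characteristic forms of positive vector bundles, mixed discriminants and pushforward identities*, arXiv:2009.13107.

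[FL] W. Fulton, R. Lazarsfeld, *Positive polynomials for ample vector bundles*, Ann. of Math. 118 (1983).

[GS] H. Gillet, C. Soulé, *An arithmetic Riemann–Roch theorem*, Invent. Math. 110 (1992).

[Ha] Z. T. Han, *Characteristic currents on cohesive modules*, arXiv:2404.09439.

[KLW] L. Kaufmann, R. Lärkäng, E. Wulcan, *Global Chern currents of coherent sheaves and Baum Bott currents*, arXiv:2404.14585.

[Li] P. Li, *Nonnegative Hermitian vector bundles and Chern numbers*, Math. Ann. 380 (2021).

[LW] R. Lärkäng, E. Wulcan, *Chern currents of coherent sheaves*, Épijournal Géom. Algébrique 6 (2022), Article 14.

[Qi] H. Qiang, *On the Bott–Chern characteristic classes for coherent sheaves*, arXiv:1611.04238.

[Wa] X. Wan, *Positivity of Schur forms for strongly decomposably positive vector bundles*, arXiv:2301.03950.
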